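\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\Lp{{\mathcal L}^p}
\def\T{{\bf T}}
\def\J{{\bf J}}
\def\la{\lambda}
\def\al{\alpha}
\def\si{\sigma}

\begin{document}

\title{The sharp exponent for uniqueness in an inverse nodal optimization problem for Sturm--Liouville operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the potentials whose $m$-th Dirichlet eigenfunction has finitely many prescribed nodes, we look for the one closest in $L^p$ to a constant target. For one node, He, Wu, Xia and Zhang proved that this potential is unique when $p>3/2$, and conjectured uniqueness for all $p>1$. We determine the exact range. There is an exponent $p_c\in(1.05,1.08)$, given by an explicit equation, such that uniqueness holds for any number of nodes if $p\ge p_c$, and fails for suitable one-node data if $1<p<p_c$. Thus the conjecture is false. For each $p<p_c$ we also characterize the indices $(i,m)$ for which prescribing the $i$-th node can lead to several minimizers. The exceptional positions of the node are finite in number and lie strictly between $1/2$ and $i/m$. Uniqueness holds for every $p>1$ and every position precisely when $m=2i$.
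\end{abstract}

\section{Introduction}

Fix $p\in(1,\infty)$ and write $\Lp=L^p([0,1],\mathbb R)$. For $q\in\Lp$, the Dirichlet problem
\[
-y''+q(x)y=\la y,\qquad y(0)=y(1)=0,
\]
has simple eigenvalues $\la_1(q)<\la_2(q)<\cdots$. The $m$-th eigenfunction $E_m(x;q)$ vanishes at exactly $m-1$ interior points
\[
0<T_{1,m}(q)<\cdots<T_{m-1,m}(q)<1,
\]
its nodes.

The classical inverse nodal theory of McLaughlin \cite{Mc} and Yang \cite{Ya} recovers $q$, up to a constant, from a dense set of nodes. The direct problem of optimizing the position of a node over a ball of potentials was treated by Guo and Zhang \cite{GZ} and by Chu, Meng, Wang and Zhang \cite{CMWZ}. Finitely many nodes cannot determine $q$, so He, Wu, Xia and Zhang \cite{HWXZ} proposed to select the admissible potential nearest to a given target. We state their problem for several nodes.

\medskip
{\em\noindent{\bf Problem $(INP)_N$:} Let $q_0\in\Lp$, integers $0<i_1<\cdots<i_N<m$ and points $0<\tau_1<\cdots<\tau_N<1$ be given. Minimize $\|q-q_0\|_{\Lp}$ over
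\[
S=\{q\in\Lp:\ T_{i_k,m}(q)=\tau_k,\ k=1,\dots,N\}.
\]}
When $N=1$ we write $i=i_1$ and $T_*=\tau_1$.

The main theorem of \cite{HWXZ} says that the minimizer is unique if $N=1$, $q_0$ is constant and $p>3/2$. That paper conjectures the same for $1<p\le3/2$, and leaves open the uniqueness for several nodes. Cheng, He, Wang and Xia \cite{CHWX} have since studied radial potentials in a ball, with several nodes allowed. They obtain existence, critical equations and a reduction to matching eigenvalues on subintervals. Their uniqueness result for nontrivial minimizers is perturbative and requires $p=2$. For the related problem with prescribed eigenvalues, see \cite{IV,HXZ,Va}. With one eigenvalue and a constant target, uniqueness holds there for every $p>1$ \cite{HXZ}. To our knowledge, $p>3/2$ has remained the best range for the nodal problem.

For a constant target we prove the following.
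\begin{itemize}
\item There is an exponent $p_c\in(1.05,1.08)$, defined in Theorem \ref{pc}, such that $(INP)_N$ has a unique solution for all data {\em if and only if} $p\ge p_c$. The exponent is the same for every $N$ (Theorem \ref{uniq} and Corollary \ref{cor}).
\item For $1<p<p_c$ and $N=1$, uniqueness fails for some $T_*$ if and only if $\max\{\frac{i}{m-i},\frac{m-i}{i}\}$ exceeds a number $\kappa_p>1$ given by \eqref{kp}. It then fails for only finitely many $T_*$, all strictly between $1/2$ and $i/m$ (Theorem \ref{below}).
\item As $p\downarrow1$, $\kappa_p$ tends to $1$. Hence the conjecture of \cite{HWXZ} is true for $m=2i$ and false for every other pair $(i,m)$ (Theorem \ref{lim} and Corollary \ref{cor}).
\end{itemize}
The proof in \cite{HWXZ} rests on the monotonicity of the integral of $u^2$ over a nodal interval, where $u$ solves the critical equation. What decides uniqueness is the mean value of $u^2$. We control this mean value by an integral representation, and we prove a differential inequality in the exponent which shows that its monotonicity is lost at a single value of $p$.

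Section 2 derives the critical system. Section 3 reduces it to a scalar equation, defines $p_c$, and treats the ranges $p\ge p_c$ and $p<p_c$ in turn. Section 4 shows that no exponent gives uniqueness for all targets, and lists open problems.

\section{The critical system}

This section adapts the arguments of \cite{HWXZ} to several nodes. As in \cite{CHWX}, we match eigenvalues on subintervals.

\subsection{Existence of optimal potentials}

Let $\la_n(q;I)$ be the $n$-th Dirichlet eigenvalue of $q$ on an interval $I\subset[0,1]$.

\begin{lemma}[see \cite{YZ}]\label{eig}
The functional $q\mapsto\la_n(q;I)$ is sequentially weakly continuous and continuously Fr\'echet differentiable on $\Lp$. Its derivative is the square of the $L^2$-normalized eigenfunction, extended by zero outside $I$.
\end{lemma}

Put $\tau_0=0$, $\tau_{N+1}=1$, $i_0=0$, $i_{N+1}=m$, and for $0\le j\le N$ let
\[
I_j=[\tau_j,\tau_{j+1}],\qquad n_j=i_{j+1}-i_j,\qquad \ell_j=|I_j|/n_j .
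\]

\begin{theorem}\label{exist}
A potential $q$ belongs to $S$ if and only if
\begin{equation}\label{match}
\la_{n_0}(q;I_0)=\cdots=\la_{n_N}(q;I_N),
\end{equation}
and the common value is then $\la_m(q)$. The set $S$ is nonempty and sequentially weakly closed, and $(INP)_N$ has a solution.
\end{theorem}

\begin{proof}
If $q\in S$, the restriction of $E_m$ to $I_j$ is a Dirichlet eigenfunction with $n_j-1$ interior zeros, which gives \eqref{match}. Conversely, under \eqref{match} the eigenfunctions on the $I_j$ can be scaled so that their derivatives agree at the $\tau_k$. The glued function is an eigenfunction with $m-1$ interior zeros, the $i_k$-th of which is $\tau_k$.

The potential equal to $-\pi^2/\ell_j^2$ on each $I_j$ satisfies \eqref{match}, and $S$ is sequentially weakly closed by Lemma \ref{eig}. A minimizing sequence has a weakly convergent subsequence, whose limit is a minimizer by weak lower semicontinuity of the norm.
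\end{proof}

\subsection{The critical equation}

Let $\phi_p(s)=|s|^{p-2}s$. For $q\in S$, let $v_j$ be the normalized eigenfunction of $\la_{n_j}(q;I_j)$.

\begin{theorem}\label{crit}
If $\hat q$ solves $(INP)_N$, there are real numbers $c_j$ such that
\begin{equation}\label{EL}
\phi_p(\hat q-q_0)=c_jv_j^2\ \text{ on }I_j,\qquad \sum_{j=0}^Nc_j=0 .
\end{equation}
If $q_0=0$, then $\la_m(\hat q)>0$.
\end{theorem}

\begin{proof}
The $N$ constraints \eqref{match} have the linearly independent derivatives $v_j^2-v_0^2$, $1\le j\le N$. The Lagrange multiplier rule for $\frac1p\|q-q_0\|_{\Lp}^p$ gives \eqref{EL}. Some $c_j$ is nonnegative. If $q_0=0$, then $\hat q\ge0$ on this $I_j$, so $\la_m(\hat q)=\la_{n_j}(\hat q;I_j)>0$.
\end{proof}

\section{Reconstruction and uniqueness of minimal potentials}

In this section $q_0$ is constant. Adding a constant to a potential does not move its nodes, so we take $q_0=0$. We write
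\[
r=\frac p{p-1},\qquad \delta=p-1=\frac1{r-1}.
\]

\subsection{The first integral and the characteristic equation}

For $0\le t<1$ set
\[
g(t)=\frac{1-t^{2r}}{r(1-t^2)}=\frac1{1-t^2}\int_{t^2}^1s^{r-1}ds,\qquad d\omega=\frac{dt}{\sqrt{1-t^2}} .
\]
The function $g$ increases strictly in $t$ from $1/r$ to $1$, and decreases in $r$. For $\si>-1$ let $y_\si$ solve
\begin{equation}\label{osc}
y''+y+\si|y|^{2r-2}y=0,\qquad y(0)=0,\quad y'(0)=\sqrt{1+\si/r}.
\end{equation}
The first integral is $y'^2=D(\si,|y|)$, where
\[
D(\si,t)=1-t^2+\frac\si r(1-t^{2r})=(1-t^2)(1+\si g(t)).
\]
Define
\[
\T(\si)=\int_0^1\frac{d\omega}{\sqrt{1+\si g}},\qquad
\J(\si)=\int_0^1\frac{t^2\,d\omega}{\sqrt{1+\si g}},\qquad
W(\si)=\phi_p(\si)\frac{\J(\si)}{\T(\si)} .
\]
Then $y_\si$ is periodic with amplitude $1$, its consecutive zeros are $2\T(\si)$ apart, and the mean of $y_\si^2$ between them is $\J/\T$. Both $\T$ and $\J$ are real analytic. Moreover $\T'<0$, $\T(0)=\pi/2$ and $\T(+\infty)=0$, while $\T(-1^+)=+\infty$ because $D(-1,\cdot)$ has a double zero at $1$. For $\la>0$ we may therefore put
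\[
\si_j(\la)=\T^{-1}\Big(\frac{\sqrt\la\,\ell_j}2\Big),\qquad
Q_\la(x)=-\la\si_j\big|y_{\si_j}\big(\sqrt\la(x-\tau_j)\big)\big|^{2r-2}\quad(x\in I_j).
\]

\begin{lemma}\label{red}
For every $\la>0$ we have $Q_\la\in S$ and $\la_m(Q_\la)=\la$, and the nodes of $E_m(\cdot\,;Q_\la)$ do not depend on $\la$. Every solution of $(INP)_N$ equals $Q_\la$ for a root $\la$ of
\begin{equation}\label{char}
G(\la):=\sum_{j=0}^N|I_j|\,W(\si_j(\la))=0 .
\end{equation}
If $p\le2$, then
\begin{equation}\label{cost}
\frac d{d\la}\|Q_\la\|_{\Lp}^p=-p\la^\delta G(\la).
\end{equation}
\end{lemma}

\begin{proof}
The function $y_{\si_j}(\sqrt\la(x-\tau_j))$ solves $-u''+Q_\la u=\la u$ on $I_j$, and its zeros cut $I_j$ into $n_j$ equal parts. By Theorem \ref{exist}, this proves the first assertion. Since $(2r-2)\delta=2$, we also have
\begin{equation}\label{cj}
\phi_p(Q_\la)=c_jv_j^2\ \text{ on }I_j,\qquad c_j=-\la^\delta|I_j|\,W(\si_j).
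\end{equation}

Let $\hat q$ be a minimizer and $\la=\la_m(\hat q)>0$. On $I_j$ write $v_j(x)=\pm\|v_j\|_\infty\,y(\sqrt\la(x-\tau_j))$ with $y'(0)>0$. By \eqref{EL}, $\hat q=-\la\si|y|^{2r-2}$ there for some real $\si$, so $y$ solves the differential equation in \eqref{osc}. At a point where $|y|=1$ we have $y'=0$ and $-(1+\si)=yy''\le0$. Equality would make $y$ constant, so $\si>-1$. The first integral now gives $y=y_\si$, and counting zeros gives $\si=\si_j(\la)$. Hence $\hat q=Q_\la$, and \eqref{char} follows from \eqref{EL} and \eqref{cj}.

If $p\le2$, then $2r-2\ge2$, and $Q_\la(x)$ is $C^1$ in $(\la,x)$ on each $I_j$. Differentiating $\la_{n_j}(Q_\la;I_j)=\la$ gives $\int_{I_j}v_j^2\,\partial_\la Q_\la=1$. The left side of \eqref{cost} is therefore $p\int_0^1\phi_p(Q_\la)\partial_\la Q_\la=p\sum_jc_j$.
\end{proof}

For $N=1$, equation \eqref{char} is equivalent to the characteristic equation for $\la_m$ in \cite{HWXZ}.

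\subsection{The critical exponent}

For $\al>0$ define
\[
F(r,\al)=\al\frac{\partial}{\partial\al}\log\frac{\T(\al)}{\J(\al)},\qquad M(r)=\sup_{\al>0}F(r,\al),
\]
so that
\begin{equation}\label{W'}
\frac{\al W'(\al)}{W(\al)}=\delta-F(r,\al).
\end{equation}

\begin{lemma}\label{rep}
There is a nonzero positive measure $\nu$ on $[1,r]$ such that
\begin{equation}\label{pick}
\frac d{d\si}\log\frac{\T(\si)}{\J(\si)}=\int\frac{b\,d\nu(b)}{(\si+b)^2},\qquad \si>-1 .
\end{equation}
Its total mass is
\begin{equation}\label{L}
L(r)=\log\frac32-\int_{1/r}^{3/r}\!\!\int_0^1\frac{s^a}{1+s}\,ds\,da<\frac12 .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\mathbb C\setminus(-\infty,-1]$, the principal value $k_z(t)=(1+zg(t))^{-1/2}$ has positive real part. So do $\T(z)$ and $\J(z)$, and $h=\log\T-\log\J$ is holomorphic there. Let $\operatorname{Im}z>0$. Then $\arg k_z(t)$ lies in $(-\pi/2,0)$ and decreases strictly in $t$. Hence $|\operatorname{Im}h(z)|<\pi/2$ and
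\[
\operatorname{Im}\big(\T(z)\overline{\J(z)}\big)=\iint_{t<s}(s^2-t^2)\operatorname{Im}\big(k_z(t)\overline{k_z(s)}\big)\,d\omega(t)\,d\omega(s)>0 .
\]
Thus $\operatorname{Im}h(z)>0$. For $|z|>r$ we have $\operatorname{Re}(g+1/z)>0$, and the formula
\[
h(z)=\log\int_0^1(g+1/z)^{-1/2}d\omega-\log\int_0^1t^2(g+1/z)^{-1/2}d\omega
\]
extends $h$ holomorphically to the complement of $[-r,-1]$ in the Riemann sphere, with real values on the real axis. By Nevanlinna's representation \cite[Chapter II]{Do}, a function with these properties has the form
\[
h(z)=h(\infty)-\int_{[1,r]}\frac{b\,d\nu(b)}{z+b}
\]
with a nonzero positive measure $\nu$. This proves \eqref{pick}. In terms of Euler's Beta function, the mass of $\nu$ is
\[
h(\infty)-h(0)=\log\frac{B(\frac1{2r},\frac12)}{B(\frac3{2r},\frac12)}-\log2 .
\]
The classical identity $\frac d{da}\log\big(aB(\frac a2,\frac12)\big)=\int_0^1\frac{s^a}{1+s}ds$ turns this into \eqref{L}.
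\end{proof}

In particular $(\J/\T)'<0$. Consequently
\begin{equation}\label{neg}
W'>0\ \text{ on }(-1,0),\qquad \J/\T<1/2\ \text{ on }(0,\infty).
\end{equation}
Also $F(r,\al)=\int \al b(\al+b)^{-2}d\nu(b)$, which gives
\begin{equation}\label{Fb}
0<F(r,\al)\le L(r)\min\Big\{\frac14,\ \al,\ \frac r\al\Big\},\qquad
F(r,\sqrt r)\ge\frac{\sqrt r}{(1+\sqrt r)^2}L(r).
\end{equation}
Hence the supremum $M(r)$ is attained, and $M$ is continuous.

\begin{theorem}\label{pc}
The function $(r-1)M(r)$ is strictly increasing on $(1,\infty)$. The equation
\[
(r-1)M(r)=1
\]
has exactly one root $r_c$, and $p_c:=r_c/(r_c-1)$ satisfies $1.05<p_c<1.08$. In particular, $M(r)\le\delta$ if and only if $p\ge p_c$.
\end{theorem}

\begin{proof}
For $\al>0$ write
\begin{equation}\label{w}
\langle f\rangle=\frac1{\T(\al)}\int_0^1\frac{f\,d\omega}{\sqrt{1+\al g}},\qquad
w=\frac{\al g}{1+\al g},\qquad \bar w=\langle w\rangle=-\frac{2\al\T'(\al)}{\T(\al)} .
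\end{equation}
Let $t_0=\langle t^2\rangle^{1/2}$ and $X=t^2/t_0^2$, and set
\[
\psi=1+r\,\partial_r\log g=\frac{s}{e^s-1},\qquad s=-2r\log t .
\]
Both $w$ and $\psi$ increase in $t$ and take values in $(0,1)$. Denote their values at $t_0$ by $w_0$ and $\psi_0$. Since $\langle X\rangle=1$,
\begin{equation}\label{cov}
2F=\langle Xw\rangle-\bar w=\langle(X-1)(w-w_0)\rangle .
\end{equation}

Fix $r$, and let $\al$ maximize $F(r,\cdot)$. At this point consider the derivative $\mathcal D=r\partial_r+(1-\psi_0)\al\partial_\al$, and note that $\mathcal DF=r\partial_rF$. With $\eta=\psi-\psi_0$ we have $\mathcal D\log(\al g)=\eta$, so
\[
\mathcal Dw=w(1-w)\eta,\qquad \mathcal D\log(1+\al g)^{-1/2}=-\tfrac12w\eta .
\]
Put $Z=1-\frac32w+\frac12\bar w$. The quotient rule and $\langle Xw\rangle=\bar w+2F$ give
\[
\mathcal D\bar w=\langle w\eta Z\rangle,\qquad \mathcal D\langle Xw\rangle=\langle Xw\eta(Z+F)\rangle .
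\]
Therefore
\begin{equation}\label{DF}
2r\partial_rF=\langle(X-1)\eta wZ\rangle+F\langle Xw\eta\rangle .
\end{equation}

By \eqref{neg}, $t_0^2<1/2$. Hence $g(t_0)\le2/r\le2g(t)$ for all $t$, and so $1-w\le2(1-w_0)$ everywhere. It follows that
\[
Z=\tfrac32(1-w)-\tfrac12(1-\bar w)\ge(1-w)-(1-w_0)=w_0-w .
\]
This yields the pointwise bound
\[
(X-1)\eta wZ\ge-(1-\psi_0)(X-1)(w-w_0).
\]
Indeed, for $t\le t_0$ the left side is nonnegative and the right side is nonpositive. For $t>t_0$ we use $X>1$, $0\le\eta w\le1-\psi_0$ and $Z\ge w_0-w$. We also have $\langle Xw\eta\rangle\ge-\psi_0$. Now \eqref{cov} and \eqref{DF} give
\[
2r\partial_rF\ge-2(1-\psi_0)F-\psi_0F>-2F ,
\]
that is, $\partial_r(rF)>0$. Thus $r'M(r')\ge r'F(r',\al)>rM(r)$ for all $r'>r$ close to $r$. Since this holds at every $r$ and $M$ is continuous, $rM(r)$ is strictly increasing. So is $(r-1)M(r)=(1-1/r)\,rM(r)$.

It remains to locate the root. Apply Jensen's inequality to the double integral in \eqref{L}, using $\int_0^1\frac{\log s}{1+s}ds=-\frac{\pi^2}{12}$. In the other direction, Chebyshev's integral inequality gives $\int_0^1\frac{s^a}{1+s}ds\le\frac{\log2}{1+a}$. We obtain
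\[
\frac{2\log2}{r}\exp\Big(-\frac{\pi^2}{6r\log2}\Big)\le\log\frac32-L(r)\le\frac{2\log2}{r+1}.
\]
Here $\log\frac32=0.40546\ldots$. For $r=13.5$ the left side exceeds $0.086$, so $L<0.32$, and \eqref{Fb} gives $(r-1)M(r)<12.5\cdot0.08=1$. For $r=21$ the right side is less than $0.0631$, so $L>0.342$, and \eqref{Fb} gives $(r-1)M(r)>20\cdot0.147\cdot0.342>1$. These two values of $r$ correspond to $p=1.08$ and $p=1.05$.
\end{proof}

\begin{remark}
A quadrature without error control gives $M(15)\approx0.072$, which suggests $p_c\approx1.07$. This approximation is not used in any proof.
\end{remark}

\subsection{The uniqueness of $\hat q$ for $p\ge p_c$}

\begin{theorem}\label{uniq}
Let $p\ge p_c$ and let $q_0$ be constant. For all $N$, $m$, $i_k$ and $\tau_k$, equation \eqref{char} has exactly one root and $(INP)_N$ has exactly one solution.
\end{theorem}

\begin{proof}
By \eqref{W'} and Theorem \ref{pc}, $W'\ge0$ on $(0,\infty)$, where $W$ is analytic and nonconstant. Together with \eqref{neg} and continuity at $0$, this shows that $W$ is strictly increasing on $(-1,\infty)$. Each $\si_j(\la)$ is strictly decreasing, hence so is $G$. Theorem \ref{exist} and Lemma \ref{red} finish the proof.
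\end{proof}

\subsection{The range $1<p<p_c$}

Now let $1<p<p_c$, so that $r>13$. We use the quarter period $\theta=\T(\si)\in(0,\infty)$ as the variable, and set
\[
V(\theta)=|\si|^\delta\J(\si)=\theta\,|W(\si)|,\qquad
\chi(\theta)=\frac{\theta V'(\theta)}{V(\theta)}=1+\theta\frac d{d\theta}\log|W|\quad(\theta\ne\pi/2).
\]
The function $V$ is continuous, vanishes only at $\pi/2$, and is analytic elsewhere.

\begin{lemma}\label{V}
{\rm(a)} On $(\pi/2,\infty)$ we have $V'>1$, and $\chi$ decreases strictly from $+\infty$ to $1$.

{\rm(b)} The open set $\Theta_p=\{\theta\in(0,\pi/2):\chi(\theta)>1\}$ is nonempty and has compact closure in $(0,\pi/2)$. On $\Theta_p$ we have $V'<1$.
\end{lemma}

\begin{proof}
We first compute $V'$. Let $A(\si)=\int_0^1\sqrt D\,dt$ and $U(\si)=\int_0^1t^{2r}D^{-1/2}dt$. Writing $\sqrt D=D/\sqrt D$, integrating by parts, and differentiating in $\si$ give, respectively,
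\[
rA=(r+\si)\T-r\J-\si U,\qquad A=\J+\si U,\qquad 2rA'=\T-U .
\]
Hence $(r+1)A=(r+\si)\T-(r-1)\J$ and $2r\si A'=\si\T+\J-A$. Eliminating $A$, we find
\begin{equation}\label{PF}
(r-1)\si\J'+\J=\tfrac12(1+\si)\T+\si(r+\si)\T' .
\end{equation}
Define
\[
R(\si)=-\frac{\T}{2\T'}-\si=\frac{\int_0^1(1+\si g)^{-3/2}d\omega}{\int_0^1g(1+\si g)^{-3/2}d\omega}>1 .
\]
By the Cauchy--Schwarz inequality, $R'=(\T\T''-3\T'^2)/(2\T'^2)\ge0$. From \eqref{PF} we get
\begin{equation}\label{V'}
V'(\theta)=|\si|^\delta\Big(1-\delta\,\frac{1+\si}{\si}R(\si)\Big).
\end{equation}

(a) Here $\beta=-\si$ increases from $0$ to $1$ with $\theta$, and
\[
V'=\big[\beta^\delta+\delta\beta^{\delta-1}(1-\beta)\big]+\delta\beta^{\delta-1}(1-\beta)\big(R(-\beta)-1\big).
\]
The bracket equals $1$ at $\beta=1$ and has derivative $\delta(\delta-1)\beta^{\delta-2}(1-\beta)<0$. The last term is positive and decreasing. So $V'>1$ and $V'$ is strictly decreasing. By \eqref{neg}, $|W|$ has positive derivative in $\theta$. Therefore $\chi=V'/|W|$ is strictly decreasing and larger than $1$. It tends to $+\infty$ at $\pi/2$, where $W$ vanishes. Its limit at infinity cannot exceed $1$, because $V(\theta)<\theta$.

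(b) Here $\si=\al>0$. By \eqref{W'} and \eqref{w},
\begin{equation}\label{chi}
\chi(\theta)-1=\frac{2(F(r,\al)-\delta)}{\bar w}.
\end{equation}
Thus $\Theta_p$ is nonempty by Theorem \ref{pc}. On $\Theta_p$, \eqref{L} and \eqref{Fb} give
\begin{equation}\label{range}
2\delta<\al<r^2/2,
\end{equation}
which proves the compactness. Since $w$ increases in $t$ and $(1+\al g)^{-1/2}$ decreases, Chebyshev's integral inequality gives
\[
\frac{\al}{\al+R}=\bar w\le\frac2\pi\int_0^1w\,d\omega\le\frac2\pi\int_0^1\frac{\al\,d\omega}{\al+r(1-t^2)}=\sqrt{\frac\al{\al+r}} .
\]
Hence $R\ge\sqrt{\al(\al+r)}-\al\ge(\sqrt2-1)\min\{\al,r\}$. On the other hand $\log\al<0.4\al$, and on $\Theta_p$ also $\log\al<\log(r^2/2)<0.4r$, as $r>13$. So $R>\log\al$ on $\Theta_p$, and \eqref{V'} yields $V'<\al^\delta e^{-\delta R}<1$.
\end{proof}

For $\theta\in\Theta_p$ let $\theta^\sharp>\pi/2$ be the unique point with $\chi(\theta^\sharp)=\chi(\theta)$, and define
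\begin{equation}\label{kp}
\kappa_p=\min_{\theta\in\Theta_p}\frac{V(\theta^\sharp)}{V(\theta)} .
\end{equation}
The minimum exists because $\theta^\sharp\to\infty$ at the boundary of $\Theta_p$. By Lemma \ref{V},
\begin{equation}\label{k>1}
\frac{V(\theta^\sharp)}{V(\theta)}=\frac{\theta^\sharp V'(\theta^\sharp)}{\theta V'(\theta)}>\frac{\theta^\sharp}{\theta}>1,
\end{equation}
so $1<\kappa_p<\infty$.

\begin{theorem}\label{below}
Let $1<p<p_c$ and let $q_0$ be constant. Given $(i,m)$, let $\mathcal E$ be the set of $T_*\in(0,1)$ for which $(INP)_1$ has more than one solution. Then
\[
\mathcal E\ne\emptyset\quad\Longleftrightarrow\quad\max\Big\{\frac i{m-i},\frac{m-i}i\Big\}>\kappa_p .
\]
The set $\mathcal E$ is finite, and its points lie strictly between $1/2$ and $i/m$.
\end{theorem}

\begin{proof}
For $T_*=i/m$ the only solution is $q_0$. The reflection $x\mapsto1-x$ replaces $(i,T_*)$ by $(m-i,1-T_*)$. It therefore suffices to study $T_*<i/m$. Put
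\[
\kappa=\frac i{m-i},\qquad \rho=\frac{\ell_1}{\ell_0}=\kappa\,\frac{1-T_*}{T_*}.
\]
As $T_*$ ranges over $(0,i/m)$, $\rho$ ranges over $(1,\infty)$. Call $\rho$ exceptional if the corresponding $T_*$ is in $\mathcal E$. We must show that exceptional values exist exactly when $\kappa>\kappa_p$, that there are finitely many, and that they satisfy $\rho<\kappa$, which means $T_*>1/2$.

{\em Step 1: reduction.} Let $\theta=\sqrt\la\,\ell_0/2$, so that $\T(\si_0)=\theta$ and $\T(\si_1)=\rho\theta$. At a root of \eqref{char} we have $\si_1<0<\si_0$. Then $\theta$ is interior to $K_\rho=[\frac\pi{2\rho},\frac\pi2]$, and $V(\rho\theta)=\kappa V(\theta)$. By \eqref{cost}, on $K_\rho$ the quantity $\|Q_\la\|^p_{\Lp}$ equals
\[
\Psi_\rho(\theta)=\int_{\pi/2}^\theta s^{2\delta}\big(V(\rho s)-\kappa V(s)\big)\,ds
\]
up to a positive factor and an additive constant, both independent of $\theta$. By Lemma \ref{red}, the solutions of $(INP)_1$ are in bijection with the set $\mathcal M(\rho)$ of minimum points of $\Psi_\rho$ on $K_\rho$.

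For $0<\theta<\pi/2$ define $\zeta(\theta)>\pi/2$ by $V(\zeta)=\kappa V(\theta)$, and let $P(\theta)=\zeta(\theta)/\theta$. Then $P=\rho$ on $\mathcal M(\rho)$. The function $P$ is analytic, $P(0^+)=+\infty$, $P(\frac\pi2^-)=1$, and
\[
\frac{\theta P'(\theta)}{P(\theta)}=\frac{\chi(\theta)}{\chi(\zeta)}-1 .
\]
By Lemma \ref{V}, $P'<0$ outside $\Theta_p$. On $\Theta_p$, the inequality $P'(\theta)>0$ is equivalent to $\zeta>\theta^\sharp$, that is, to $\kappa V(\theta)>V(\theta^\sharp)$. Hence
\begin{equation}\label{iff}
P'>0\text{ somewhere}\quad\Longleftrightarrow\quad\kappa>\kappa_p .
\end{equation}
The definition of $P$ and this equivalence are valid for any real $\kappa>0$.

{\em Step 2: existence of exceptional values.} If $\kappa\le\kappa_p$, then $P'\le0$. Being analytic and nonconstant, $P$ is injective, and no $\rho$ is exceptional.

If $\kappa>\kappa_p$, then $P'$ takes both signs, so $P$ is not injective. Suppose that every $\mathcal M(\rho)$ is a single point $\theta(\rho)$. The function $\Psi_\rho(\theta)$ is jointly continuous and the endpoints of $K_\rho$ are continuous in $\rho$, so the unique minimum point $\theta(\rho)$ is continuous. It tends to $\pi/2$ as $\rho\to1$. It tends to $0$ as $\rho\to\infty$, because $P(\theta(\rho))=\rho$ and $P$ is bounded on $[c,\pi/2)$ for every $c>0$. Thus $\theta(\cdot)$ is a right inverse of $P$ which maps onto $(0,\pi/2)$. This forces $P$ to be injective, a contradiction.

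{\em Step 3: finiteness.} We use the standard monotone selection argument (cf.\ \cite{To}). Let $\rho_1<\rho_2$ and $\theta_k\in\mathcal M(\rho_k)$. If $\theta_1<\theta_2$, both points lie in $K_{\rho_1}\subset K_{\rho_2}$, and $V(\rho_2s)>V(\rho_1s)$ between them. This gives the contradiction
\[
0\ge\Psi_{\rho_2}(\theta_2)-\Psi_{\rho_2}(\theta_1)>\Psi_{\rho_1}(\theta_2)-\Psi_{\rho_1}(\theta_1)\ge0 .
\]
So $\theta_2\le\theta_1$, and the intervals $(\min\mathcal M(\rho),\max\mathcal M(\rho))$ belonging to exceptional values are disjoint. Each contains a zero of $P'$ by Rolle's theorem. The zeros of the analytic function $P'$ lie in the relatively compact set $\Theta_p$, so there are finitely many.

{\em Step 4: location.} If $P'(\theta)\ge0$, then $\theta\in\Theta_p$, and Lemma \ref{V} gives
\[
P(\theta)\le P(\theta)+\theta P'(\theta)=\zeta'(\theta)=\kappa\frac{V'(\theta)}{V'(\zeta)}<\kappa .
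\]
For $\rho\ge\kappa$ we thus have $P'<0$ at every root of $P=\rho$. There is then only one root, and $\rho$ is not exceptional.
\end{proof}

\subsection{The limits $p\downarrow1$ and $p\uparrow p_c$}

We now let $p$ tend to $1$, a device used for extremal eigenvalues in \cite{WMZ}.

\begin{theorem}\label{lim}
We have $\lim_{p\downarrow1}\kappa_p=1$ and $\lim_{p\uparrow p_c}\kappa_p=+\infty$.
\end{theorem}

\begin{proof}
Let $p\downarrow1$, so that $r\to\infty$. For fixed $s>0$ we have $1-t^2\le D(rs,t)\to1+s-t^2$, whence $\T(rs)\to\operatorname{arccot}\sqrt s$. For fixed $\theta<\pi/2$, monotonicity shows that $\si=\T^{-1}(\theta)$ satisfies $\si/r\to\cot^2\theta$. Thus $\si^\delta\to1$, and by dominated convergence
\[
V(\theta)\to V_1(\theta):=\int_0^1\frac{t^2dt}{\sqrt{\csc^2\theta-t^2}}=\frac{\theta-\sin\theta\cos\theta}{2\sin^2\theta}.
\]
Next fix $\zeta>\pi/2$ and let $\si=\T^{-1}(\zeta)$. Since $g\to0$ on $[0,1)$, we have $\T(-1/2)\to\pi/2$. So $-1<\si<-1/2$ eventually, and $|\si|^\delta\to1$. Moreover
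\begin{equation}\label{T-J}
\zeta-\J(\si)=\int_0^1\sqrt{\frac{1-t^2}{1+\si g}}\,dt .
\end{equation}
For $r\ge2$ we have $g\le(1+t^2)/2$, so the integrand is at most $\sqrt2$ and the integral tends to $\pi/4$. Hence $V(\zeta)\to\zeta-\pi/4$.

Fix a real $\kappa>1$. Note that $V_1(\pi/2)=\pi/4$ and $V_1'(\pi/2)=1$. For fixed $\theta<\pi/2$ close to $\pi/2$ we have $\kappa V_1(\theta)>\pi/4$. Since $V$ increases on $(\pi/2,\infty)$, the two limits give
\[
P(\theta)\to P_1(\theta):=\frac{\pi/4+\kappa V_1(\theta)}{\theta},\qquad\text{where}\quad P_1'(\pi/2)=\frac{\kappa-1}\pi>0 .
\]
So there are $\theta_1<\theta_2$ with $P(\theta_1)<P(\theta_2)$ for all $p$ close to $1$. By \eqref{iff}, $\kappa_p<\kappa$ for these $p$. As $\kappa_p>1$, the first limit follows.

For the second limit, observe that the integral in \eqref{T-J} is at least $\pi/4$. Hence $V(\zeta)\le\zeta-\pi/4$ and $\chi(\zeta)>\zeta/V(\zeta)>1+\pi/(4\zeta)$ for all $\zeta>\pi/2$. Taking $\zeta=\theta^\sharp$ and using \eqref{k>1} and \eqref{chi}, we get
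\[
\frac{V(\theta^\sharp)}{V(\theta)}>\frac1{2(\chi(\theta)-1)}\ge\frac{\bar w}{4(M(r)-\delta)},\qquad\theta\in\Theta_p .
\]
By \eqref{range}, $\bar w\ge\al/(\al+r)\ge2\delta/(2\delta+r)$. Since $M(r)-\delta\to0$ as $p\uparrow p_c$, the proof is complete.
\end{proof}

\begin{corollary}\label{cor}
Let $q_0$ be constant.

{\rm(a)} Fix $p$ and $N$. Problem $(INP)_N$ has a unique solution for all $m$, $i_k$ and $\tau_k$ if and only if $p\ge p_c$.

{\rm(b)} Fix $m$ and $i_1,\dots,i_N$. Problem $(INP)_N$ has a unique solution for all $p>1$ and all $\tau_k$ if and only if $N=1$ and $m=2i_1$.
\end{corollary}

\begin{proof}
The ``if'' parts follow from Theorems \ref{uniq} and \ref{below}, since $\kappa_p>1$. By Lemma \ref{red}, the $m$-th eigenfunctions of two solutions of a one-node problem have all their nodes in common. Both solutions remain minimizers when further of these nodes are prescribed. So it suffices to find non-uniqueness for one of the indices. In (a), apply Theorem \ref{below} with $i=1$ and $m>\max\{N,\kappa_p+1\}$. In (b), choose $i_k\ne m/2$ and apply Theorems \ref{below} and \ref{lim} with $p$ close to $1$.
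\end{proof}

For example, the node of $E_2$ determines the optimal potential for every $p>1$. By contrast, for every $p$ sufficiently close to $1$ there is a $T_*\in(1/3,1/2)$ such that at least two potentials of least norm satisfy $T_{1,3}(q)=T_*$.

\section{Further discussion and open problems}

The exponent $p_c$ describes exactly when uniqueness holds for a constant target. The restriction on the target cannot simply be dropped, however large $p$ is.

\begin{proposition}
For every $p\in(1,\infty)$ and all $m$, $i_k$, $\tau_k$, there is a target $q_0\in\Lp$ for which $(INP)_N$ has more than one solution.
\end{proposition}

\begin{proof}
We use a theorem of Efimov and Stechkin \cite{ES}: in a uniformly convex and smooth Banach space, a sequentially weakly closed set which contains a unique nearest point to every point of the space is convex. By Theorem \ref{exist}, it suffices to show that $S$ is not convex.

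Take $q\in S$ and $\Delta=[0,T_{1,m}(q)]\subset I_0$. Adding a nonconstant function and then a suitable constant on $\Delta$, we obtain $\tilde q\ne q$ with $\tilde q=q$ outside $\Delta$ and $\la_1(\tilde q;\Delta)=\la_1(q;\Delta)$. Gluing eigenfunctions shows that $\tilde q\in S$. If the segment from $q$ to $\tilde q$ lay in $S$, then $\la_{n_0}(\cdot\,;I_0)=\la_{n_1}(\cdot\,;I_1)$ would be constant along it, and Lemma \ref{eig} would give $\int_\Delta(\tilde q-q)v_0^2=0$. Then $v_0|_\Delta$ would minimize the Rayleigh quotient of $\tilde q$ on $\Delta$. It would be an eigenfunction of both potentials with the same eigenvalue, which forces $\tilde q=q$.
\end{proof}

Two questions are not settled here. First, we have shown that $\mathcal E$ is finite, but we have not counted its points. We expect at most one point, with exactly two minimizers there. Second, all our prescribed nodes belong to one eigenfunction. Nodes of different eigenfunctions lead to a coupled critical system, to which the scalar reduction \eqref{char} does not apply.

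\end{document}
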